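\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\Large\scshape\centering}{\thesection}{0.5em}{}
\titleformat{\subsection}{\normalfont\large\scshape\centering}{\thesubsection}{0.3em}{}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb C}
\newcommand{\Hr}[1]{\mathcal{H}_{#1}}
\newcommand{\prods}[2]{\langle #1,#2\rangle}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
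\numberwithin{equation}{section}

\begin{document}

\title{A short proof that Radu groups, and all boundary-transitive groups acting on trees, are CCR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Semal's theorem that Radu groups are uniformly admissible, and hence CCR. The argument uses only the transitivity of the action on the boundary of the tree. It therefore also proves Nebbia's CCR conjecture, which Houdayer and Morando recently settled by means of amalgamated free products of von Neumann algebras.
\end{abstract}

\section{Introduction}

Throughout, representations are unitary and strongly continuous, and inner products are linear in the first variable. Let $G$ be a totally disconnected locally compact group. Given a representation $\pi$ and a compact open subgroup $U$, we write $\Hr{\pi}^U$ for the space of $U$-invariant vectors. The group $G$ is \textbf{uniformly admissible} if, for each $U$, the dimension of $\Hr{\pi}^U$ stays bounded as $\pi$ ranges over the irreducible representations. Such a group is \textbf{CCR}, meaning that its irreducible representations map $L^1(G)$ to compact operators. Indeed, $\pi(f)$ has finite rank when $f$ is left invariant under a compact open subgroup, and these functions are dense in $L^1(G)$. For groups acting on trees, Nebbia proposed a geometric criterion, which we state in its semi-regular form.

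\begin{conjecture*}[Nebbia \cite{Neb99}]
If $T$ is a $(d_0,d_1)$-semi-regular tree and $d_0,d_1\geq 3$, then every closed subgroup of $\Aut(T)$ that is transitive on $\partial T$ is CCR.
\end{conjecture*}

The first known cases were the rank one algebraic groups over local fields \cite{HC70}, \cite{Ber74} and the groups with the Tits independence property \cite{Ols77}, \cite{Ama03}, \cite{Cio15}. Semal then treated the \textbf{Radu groups}. These are the closed subgroups of $\Aut(T)$ that are $2$-transitive on $\partial T$ and in which the fixator $\Fix_G(v)$ of each vertex $v$ induces at least the alternating group on the neighbours of $v$. His main theorem is the following.

\begin{theoremletter}[{\cite[Theorem A]{Sem22}}]\label{thmA}
Every Radu group of a $(d_0,d_1)$-semi-regular tree with $d_0,d_1\geq 6$ is uniformly admissible, and in particular CCR.
\end{theoremletter}

Semal starts from Radu's classification of these groups \cite{Rad17}, determines the irreducible representations of the simple ones, and reaches the others through extensions of index $2$. Houdayer and Morando have since removed the assumptions on the local action and on the degrees.

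\begin{theoremletter}[{\cite[Theorem A]{HM26}}]\label{thmB}
Nebbia's conjecture holds, and the groups that it concerns are uniformly admissible.
\end{theoremletter}

Their proof first shows that the group von Neumann algebra is amenable, by a growth criterion of Kirchberg and Vaillant. It then develops a structure theorem for amenable amalgamated free products of atomic von Neumann algebras. Finally, polynomial identities carry the conclusion from the regular representation to all irreducible ones.

Our aim is to give a simpler proof of these two theorems. We deduce both from the following estimate.

\begin{theoremletter}\label{thmC}
Suppose that $T$ is $(d_0,d_1)$-semi-regular with $d_0,d_1\geq 3$ and that $G\leq \Aut(T)$ is closed and $2$-transitive on $\partial T$. Let $o$ be a vertex of maximal degree, and let $U$ be an open normal subgroup of $K=\Fix_G(o)$. Then every irreducible representation $\pi$ of $G$ satisfies
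\[
\dim \Hr{\pi}^U\leq [K:U].
\]
\end{theoremletter}

Here is the idea. Put $m=[K:U]$. A translation of the tree gives rise to a module over the Hecke algebra of $(G,U)$ on which this algebra acts through $m\times m$ matrices of Laurent polynomials. If $\dim\Hr{\pi}^U>m$, some element of the Hecke algebra annihilates that module without annihilating $\pi$, and this produces a compactly supported matrix coefficient of $\pi$. We then take a coefficient whose support has the least possible radius in the tree. It shows that the formal degree of $\pi$ is at least the inverse of the volume of $K$, which forces $\dim\Hr{\pi}^U\leq m$ after all.

Besides Schur's lemma and the bicommutant theorem, we quote three classical results, each stated where it is needed: a lemma of Burger and Mozes, the Amitsur--Levitzki identity and the Schur orthogonality relations. We use no structure theory of von Neumann algebras and no classification of groups or of representations. In particular, we neither need nor recover the explicit list of cuspidal representations obtained in \cite{Sem22}.

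Several of the ideas are borrowed. The plan of isolating the representations with compactly supported coefficients and controlling them by their formal degrees comes from Harish-Chandra's work on $p$-adic groups \cite{HC70}. Our module is a Jacquet module, and the passage from vanishing in it to compact support is the argument of Jacquet and Harish-Chandra, see \cite{BZ76}. Bounding dimensions by polynomial identities goes back to Kaplansky and Godement \cite{God52} and is also the last step of \cite{HM26}. Lemma \ref{iwasawa} uses the first step of Willis' tidying procedure \cite{Wil94}, and is a variant of known facts on contraction groups \cite{BW04}, \cite{CDM13}. Proposition \ref{degree} is a numerical counterpart of Weissman's theorem that supercuspidal representations in rank one are induced from stabilizers of vertices or edges \cite{Wei19}, see also \cite{JW26}. Weissman works with equivariant sheaves on the tree, whereas we argue directly with supports.

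\subsection*{Structure of the paper}
Section \ref{sec:dec} establishes two decompositions of $G$. They are used in Section \ref{sec:coef} to produce compactly supported coefficients. Section \ref{sec:deg} bounds the formal degree, and Section \ref{sec:ccr} deduces the three theorems.

\section{Two decompositions of the group}\label{sec:dec}

In this section and the next, $T$, $G$, $o$, $K$ and $U$ are as in Theorem \ref{thmC}. We begin with analogues of the Cartan and Iwasawa decompositions. The hypothesis on $G$ enters through the following fact.

\begin{lemma}[{\cite[Lemma 3.1.1]{BM00}}]\label{BM}
A closed subgroup of $\Aut(T)$ is $2$-transitive on $\partial T$ if and only if it is non-compact and transitive on $\partial T$. In that case, the fixator of each vertex $v$ is transitive on $\partial T$, and hence on every sphere centred at $v$.
\end{lemma}

In particular, two vertices with a common neighbour lie in the same $G$-orbit. Hence $Go$ is the set of vertices whose distance to $o$ is a multiple of $\ell$, where $\ell=1$ or $\ell=2$. Choose a geodesic $o=x_0,x_1,\dots,x_{\ell+1}$ and an element $a\in G$ with $ax_0=x_\ell$. After multiplying $a$ on the left by an element of $\Fix_G(x_\ell)$, we also have $ax_1=x_{\ell+1}$. Then $a$ is a translation of length $\ell$ whose axis contains $o$. Since $K$ is transitive on the spheres centred at $o$, we get
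\begin{equation}\label{cartan}
G=\bigcup_{n\geq 0}Ka^nK.
\end{equation}
For the same reason $a^{-1}\in KaK$. The modular function is therefore trivial at $a$, and $G$ is unimodular.

The role of the unipotent radical is played by
\[
N=\{g\in G\mid a^nga^{-n}\in U \text{ for all sufficiently large } n\}.
\]
This is a subgroup of $G$ normalized by $a$.

\begin{lemma}\label{iwasawa}
We have $G=\langle a\rangle NK$.
\end{lemma}

\begin{proof}
Put $U_j=a^{-j}Ua^j$ and $W=\bigcap_{j\geq 0}U_j$, so that $W\subseteq N$. The set $WU_{-1}$ is open and contains $W$. By compactness, it contains $V=U_0\cap\dots\cap U_p$ for some $p\geq 0$. Since $W\subseteq V$, it follows that
\[
V\subseteq W(V\cap U_{-1})\subseteq N\,aVa^{-1}.
\]
Thus $Va\subseteq NaV$ and, by induction,
\begin{equation}\label{tidy}
Va^n\subseteq Na^nV\qquad\text{for all } n\geq 0.
\end{equation}

Let $\omega\in\partial T$ be the attracting end of $a$. As $V$ has finite index in $K$, it has finitely many orbits on $\partial T$. These orbits are compact, and therefore open. So there is $q\geq 1$ such that every ray from $o$ through $a^qo$ ends in $V\omega$.

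Now let $g\in G$. For large $j$, the geodesic from $o$ to $a^jgo$ passes through $a^qo$. It thus extends to a ray which is the image of $[o,\omega)$ under some $v\in V$. Its length is $n\ell$ for some $n\geq 0$, so $a^jgo=va^no$. By \eqref{tidy}, we conclude that $a^jg\in Va^nK\subseteq Na^nK=a^nNK$.
\end{proof}

\section{Compactly supported coefficients}\label{sec:coef}

We now show that a representation violating Theorem \ref{thmC} would have a compactly supported coefficient. The tool is the \textbf{standard polynomial}
\[
S_{2m}(X_1,\dots,X_{2m})=\sum_{\sigma\in\Sym(2m)}\sgn(\sigma)\,X_{\sigma(1)}\cdots X_{\sigma(2m)}.
\]

\begin{theorem}[Amitsur--Levitzki \cite{AL50}]\label{AL}
The polynomial $S_{2m}$ vanishes on the $m\times m$ matrices over any commutative ring.
\end{theorem}

\begin{proposition}\label{compact}
Let $\pi$ be an irreducible representation of $G$ such that $\dim\Hr{\pi}^U>[K:U]$. Then there is a non-zero $\xi\in\Hr{\pi}$ for which $g\mapsto\prods{\pi(g)\xi}{\xi}$ has compact support.
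\end{proposition}

\begin{proof}
Put $m=[K:U]$ and normalize the Haar measure so that $U$ has measure $1$. Then $P=\pi(\one_U)$ is the orthogonal projection onto $\Hr{\pi}^U$. Let $\mathcal A=\one_U*C_c(G)*\one_U$ be the Hecke algebra of compactly supported $U$-bi-invariant functions.

\medskip
\noindent\emph{Step I: there are $f_1,\dots,f_{2m}\in\mathcal A$ such that $f=S_{2m}(f_1,\dots,f_{2m})$ satisfies $\pi(f)\neq 0$.}
Otherwise $S_{2m}(PX_1P,\dots,PX_{2m}P)=0$ for all $X_i\in\pi(C_c(G))$. This expression is strongly continuous in each variable separately. Since $\pi$ is irreducible, $\pi(C_c(G))$ is strongly dense in the bounded operators on $\Hr{\pi}$, so the expression vanishes for all bounded $X_i$. Take $m+1$ orthonormal vectors in $\Hr{\pi}^U$ and let the $X_i$ be the associated matrix units
\[
E_{1,1},\ E_{1,2},\ E_{2,2},\ E_{2,3},\ \dots,\ E_{m,m},\ E_{m,m+1}.
\]
Their product is $E_{1,m+1}$ in this order and $0$ in every other order, a contradiction.

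\medskip
\noindent\emph{Step II: the Jacquet module.}
The group $G$ acts on $C_c(G/U)$ by left translations $\lambda(g)$, and these commute with the action of $\mathcal A$ by right convolution. The subspace
\[
D=\operatorname{span}\{\lambda(u)\phi-\phi\mid u\in N,\ \phi\in C_c(G/U)\}
\]
is stable under $\mathcal A$ and under $\lambda(a^{\pm1})$. The quotient $C_c(G/U)/D$ is thus a module over $R=\C[z,z^{-1}]$, with $z$ acting as $\lambda(a)$, and $\mathcal A$ acts on it by $R$-linear maps. By Lemma \ref{iwasawa}, it is generated over $R$ by the classes of the $m$ functions $\one_{kU}$, where $kU\in K/U$. Arrange these classes in a column $b$, and choose $m\times m$ matrices $M_i$ over $R$ with $b*f_i=M_ib$. By $R$-linearity, $b*f_i*f_j=M_iM_jb$, and likewise for longer products. Theorem \ref{AL} gives
\[
b*f=S_{2m}(M_1,\dots,M_{2m})\,b=0.
\]
In other words, $\lambda(k)f=\one_{kU}*f$ belongs to $D$ for every $k\in K$.

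\medskip
\noindent\emph{Step III: the coefficient.}
For $u\in N$ and $\phi\in C_c(G/U)$, the operator
\[
P\pi(a^n)\,\pi\big(\lambda(u)\phi-\phi\big)=P\big(\pi(a^nua^{-n})-1\big)\pi(a^n)\pi(\phi)
\]
vanishes for large $n$, because then $a^nua^{-n}\in U$. The functions $\lambda(k)f$ with $k\in K$ lie in $D$ and are finite in number. Hence there is $n_0$ such that $P\pi(a^nk)\pi(f)=0$ for all $n\geq n_0$ and all $k\in K$. Since $U$ is normal in $K$, the projection $P$ commutes with $\pi(K)$. By \eqref{cartan}, we obtain $P\pi(g)\pi(f)=0$ for every $g$ outside the compact set $\bigcup_{0\leq n<n_0}Ka^nK$. Any non-zero $\xi$ in the range of $\pi(f)$ satisfies $P\xi=\xi$, and therefore has the required property.
\end{proof}

\section{A lower bound for the formal degree}\label{sec:deg}

In this section $G$ may be any closed unimodular subgroup of $\Aut(T)$. We fix a Haar measure $\mu$ and a vertex $o$. We first recall the orthogonality relations.

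\begin{theorem}[{\cite[\S 14.1 and \S 14.3]{Dix77}}]\label{schur}
Let $\pi$ be an irreducible representation of a unimodular locally compact group $G$ with a non-zero square-integrable coefficient. Then all its coefficients are square-integrable, and there is a number $d_\pi>0$, the \textbf{formal degree}, such that for all $\xi,\xi',\eta,\eta'\in\Hr{\pi}$,
\[
\int_G\prods{\pi(g)\xi}{\eta}\,\overline{\prods{\pi(g)\xi'}{\eta'}}\diff\mu(g)=d_\pi^{-1}\prods{\xi}{\xi'}\,\overline{\prods{\eta}{\eta'}}.
\]
\end{theorem}

Let $T'$ be the barycentric subdivision of $T$. Its vertices are the vertices of $T$ and the midpoints of the edges of $T$, and two adjacent vertices of $T'$ never lie in the same $G$-orbit. We write $B(x,r)$ for the closed ball of centre $x$ and radius $r$ in the graph metric of $T'$.

\begin{proposition}\label{degree}
Let $\pi$ be an irreducible representation of $G$, and suppose that $g\mapsto\prods{\pi(g)\xi}{\xi}$ has compact support for some $\xi\neq 0$. Then $d_\pi^{-1}\leq\mu(\Fix_G(c))$ for some vertex $c$ of $T'$.
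\end{proposition}

\begin{proof}
For $\eta\in\Hr{\pi}$, put
\[
\varphi_\eta(g)=\prods{\eta}{\pi(g)\xi}\qquad\text{and}\qquad \Sigma(\eta)=\{go\mid g\in G,\ \varphi_\eta(g)\neq 0\}.
\]
Then $\Sigma(\pi(g)\eta)=g\Sigma(\eta)$. Since $\pi$ is irreducible, $\Sigma(\eta)$ is non-empty whenever $\eta\neq0$. Since $\Sigma(\xi)$ is finite, there is a least integer $r\geq 0$ for which one of the closed subspaces
\[
\mathcal L_x=\{\eta\in\Hr{\pi}\mid \Sigma(\eta)\subseteq B(x,r)\},\qquad x\in V(T'),
\]
is non-zero. Say $\mathcal L_c\neq 0$, and note that $\pi(g)\mathcal L_x=\mathcal L_{gx}$.

\medskip
\noindent\emph{Step I: the subspaces $\mathcal L_x$ with $x\in Gc$ are linearly independent.}
Suppose that $\sum_{x\in F}\eta_x=0$, where $F\subseteq Gc$ is finite and non-empty and each $\eta_x\in\mathcal L_x$ is non-zero. Then $F$ has at least two points. Let $x\in F$ be a leaf of the subtree of $T'$ spanned by $F$, and let $y$ be its neighbour in that subtree. We have $y\notin Gc$, so $y$ lies strictly between $x$ and every other point of $F$.

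Let $s\in\Sigma(\eta_x)$. The relation forces $s\in\Sigma(\eta_{x'})$ for some $x'\in F-\{x\}$. The geodesics $[s,x]$ and $[s,x']$ both have length at most $r$, and one of them passes through $y$. As $y\neq x,x'$, the distance from $s$ to $y$ is at most $r-1$. So the non-empty set $\Sigma(\eta_x)$ is contained in $B(y,r-1)$, contrary to the choice of $r$.

\medskip
\noindent\emph{Step II: the estimate.}
Take a non-zero $\eta\in\mathcal L_c$. The function $\varphi_\eta$ is continuous, non-zero and compactly supported. Replacing $(\eta,c)$ by $(t\pi(g)\eta,gc)$ for suitable $g\in G$ and $t\in\C-\{0\}$, we may assume that $|\varphi_\eta|\leq 1$ and $\varphi_\eta(1_G)=\prods{\eta}{\xi}=1$. Pairing with an arbitrary vector and applying Theorem \ref{schur}, we see that
\[
d_\pi^{-1}\eta=\int_G\varphi_\eta(g)\,\pi(g)\eta\diff\mu(g).
\]
Split the integral along the cosets $g\Fix_G(c)$. Only finitely many of them contribute, and the contribution of $g\Fix_G(c)$ lies in $\mathcal L_{gc}$. The left-hand side lies in $\mathcal L_c$, so Step I yields
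\[
d_\pi^{-1}\eta=\int_{\Fix_G(c)}\varphi_\eta(g)\,\pi(g)\eta\diff\mu(g).
\]
The right-hand side has norm at most $\mu(\Fix_G(c))\,\|\eta\|$, which proves the proposition.
\end{proof}

\section{Boundary-transitive groups are CCR}\label{sec:ccr}

It remains to combine the two propositions.

\begin{proof}[Proof of Theorem \ref{thmC}]
We first check that $\mu(\Fix_G(c))\leq\mu(K)$ for every vertex $c$ of $T'$. Let $e$ be an edge of $T$ containing $c$, and let $\Fix_G(e)$ be its pointwise fixator. The index of $\Fix_G(e)$ in $\Fix_G(c)$ is $d_0$ or $d_1$ if $c$ is an endpoint of $e$, and at most $2$ if $c$ is its midpoint. One endpoint of $e$ belongs to $Go$. Its fixator is conjugate to $K$ and contains $\Fix_G(e)$ with index $\max(d_0,d_1)$. The inequality follows.

Now put $m=[K:U]$, and suppose that $\Hr{\pi}^U$ contains $n=m+1$ orthonormal vectors $\xi_1,\dots,\xi_n$. Since $G$ is unimodular, Propositions \ref{compact} and \ref{degree} show that $\pi$ has a formal degree and that $d_\pi^{-1}\leq\mu(K)$. The function $\chi(g)=\sum_{i=1}^n\prods{\pi(g)\xi_i}{\xi_i}$ equals $n$ on $U$. By Theorem \ref{schur},
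\[
n^2\mu(U)\leq\int_G|\chi|^2\diff\mu=n\,d_\pi^{-1}\leq n\,\mu(K)=nm\,\mu(U).
\]
Hence $n\leq m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Let $G\leq\Aut(T)$ be closed and transitive on $\partial T$, let $Q\leq G$ be a compact open subgroup and let $\pi$ be irreducible. If $G$ is compact, the translates of any non-zero $Q$-invariant vector span $\Hr{\pi}$, so $\dim\Hr{\pi}^Q\leq[G:Q]$. Otherwise $G$ is $2$-transitive on $\partial T$ by Lemma \ref{BM}. Let $o$ be a vertex of maximal degree. The fixator $U$ of a large enough ball centred at $o$ is contained in $Q$, and it is open and normal in $\Fix_G(o)$. Theorem \ref{thmC} gives
\[
\dim\Hr{\pi}^Q\leq\dim\Hr{\pi}^U\leq[\Fix_G(o):U].
\]
In both cases the bound does not depend on $\pi$. Thus $G$ is uniformly admissible, and hence CCR. This proves Theorem \ref{thmB}. Radu groups are closed and transitive on $\partial T$, so Theorem \ref{thmA} is a special case.
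\end{proof}

\begin{remark}
The Amitsur--Levitzki theorem only serves to improve the constant. The polynomial $S_{2m^2}$ vanishes on $m\times m$ matrices simply because it is multilinear and alternating in more than $m^2$ variables. With it in place of $S_{2m}$, the same proof gives $\dim\Hr{\pi}^U\leq[K:U]^2$, which is enough for Theorems \ref{thmA} and \ref{thmB}.
\end{remark}

\end{document}
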